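\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\w}{\operatorname{W}}
\newcommand{\sym}{\operatorname{\mathbf{Sym}}}
\newcommand{\asym}{\operatorname{\mathbf{ASym}}}

\numberwithin{equation}{section}

\begin{document}

\title[Alternating sign trapezoids]{Alternating sign trapezoids, two local rules and the Vandermonde determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Fischer's theorem that $(n,l)$-alternating sign trapezoids and column strict shifted plane partitions of class $l-1$ with at most $n$ parts in the first row have the same generating function with respect to three statistics. All values of the parameters are covered. Monotone triangles and the operator formula are not used. Instead, the trapezoid is taken apart cell by cell by means of two local rules. Its two slanted sides then contribute two products that essentially cancel modulo symmetric functions, and what remains is a Vandermonde determinant.
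\end{abstract}

\maketitle

\section{Introduction}

\emph{Alternating sign matrices} of order $n$ and \emph{descending plane partitions} with parts at most $n$ are both counted by
$$
\prod_{i=0}^{n-1} \frac{(3i+1)!}{(n+i)!},
$$
see \cite{Andrews,Zeilberger,Kuperberg}, and so are the \emph{alternating sign triangles} of Ayyer, Behrend and Fischer \cite{ABF}. Such coincidences are easy to state, but their proofs tend to need a good deal of machinery. The one between triangles and descending plane partitions belongs to an infinite family, which was conjectured by Behrend and by Aigner and proved in a refined form by Fischer \cite{Trapezoids}. Here we prove the refined theorem from scratch. The only combinatorial result we quote is the Lindstr\"om--Gessel--Viennot theorem.

Let $n \ge 1$ and $l \ge 2$. Consider $n$ centered rows of cells whose lengths, from the top, are $2n+l-2,2n+l-4,\ldots,l$. An \emph{$(n,l)$-alternating sign trapezoid} is a filling of these cells with $0$, $1$ and $-1$ such that
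\begin{enumerate}
\item the non-zero entries alternate in sign along rows and along columns,
\item every row has sum $1$,
\item no column has $-1$ as its topmost non-zero entry,
\item each of the $l-2$ middle columns has sum $0$.
\end{enumerate}
For $l=1$, condition (4) is dropped and the bottom row may have sum $0$ or $1$. A column with sum $1$ is a \emph{$1$-column}, and it is a \emph{$10$-column} if, in addition, its bottom entry is $0$. For $l \ge 2$, the weight of a trapezoid $T$ is
$$
\w(T)=P^{p}Q^{q}R^{r},
$$
where $r$ and $p$ count the $1$-columns and the $10$-columns among the $n$ leftmost columns, and $q$ counts the $10$-columns among the $n$ rightmost columns. For $l=1$, the central column is left out of $p$ and $q$ (but not out of $r$), and there is an extra factor $P+Q-1$ if it is a $10$-column. The following $(3,4)$-alternating sign trapezoid has weight $PR$.
$$
\begin{array}{cccccccc}
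0&0&0&1&0&0&0&0\\
 &0&1&-1&0&0&1& \\
 & &0&0&0&1& &
\end{array}
$$

A \emph{column strict shifted plane partition} is a possibly empty array $C=(C_{i,j})$ of positive integers, called parts, in which row $i$ starts in column $i$, the row lengths strictly decrease, and the parts decrease weakly along rows and strictly down columns. It has \emph{class $k$} if every row begins with its length plus $k$. For $1 \le d \le k$, put
$$
\w_d(C)=P^{\#\{(i,j)\,:\,C_{i,j}=j-i+d\}}\;Q^{\#\{(i,j)\,:\,C_{i,j}=1\}}\;R^{\#\text{ of rows}},
$$
and, for $d=0$, put
$$
\w_0(C)=P^{\#\{(i,j)\,:\,C_{i,j}=j-i>1\}}\;Q^{\#\{(i,j)\,:\,C_{i,j}=1<j-i\}}\;(P+Q-1)^{e}\,R^{\#\text{ of rows}},
$$
where $e=1$ if the bottom row has a second part and this part is $1$, and $e=0$ otherwise. For example,
$$
\begin{array}{ccc} 6&6&3\\ &5&1 \end{array}
$$
has class $3$, and its weight for $d=1$ is $PQR^2$.

\begin{theo}[Fischer \cite{Trapezoids}]
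\label{main}
Let $n,l \ge 1$ and $0 \le d \le l-1$. The sum of $\w(T)$ over all $(n,l)$-alternating sign trapezoids $T$ equals the sum of $\w_d(C)$ over all column strict shifted plane partitions $C$ of class $l-1$ with at most $n$ parts in the first row. Both sums are equal to
\begin{equation}
\label{det}
\det_{0 \le i,j \le n-1}\left(\delta_{i,j}+R\,M_{i,j}\right), \qquad \text{where} \quad
M_{i,j}=[y^i]\,\frac{1+(P-1)y}{(1-Qy)(1-y)^{j+l-1}}.
\end{equation}
\end{theo}

For instance, for $n=2$ and $l=1$, the five objects on either side have the weights $1$, $R$, $R$, $(P+Q-1)R$ and $R^2$.

The proof occupies the next four sections. In Section~\ref{rules}, we count trapezoids with given $1$-columns. In Section~\ref{summing}, we sum over the positions of these columns, and in Section~\ref{cancel} we turn the result into \eqref{det}. Section~\ref{paths} deals with the plane partitions.

We close the introduction by comparing the proof with earlier work. The order of the steps is that of \cite{Trapezoids}, but the two longest steps are done differently. First, the proof in \cite{Trapezoids} translates trapezoids into truncated monotone triangles and then imports the operator formula \cite{Operator}, its extension to truncated triangles \cite{Truncated}, its antisymmetrizer form \cite{FischerRiegler} and a weighted version \cite{Triangles}. We reach the same formula by one induction on the arrays themselves. Second, the Cauchy determinant, its limit in two sets of variables and the subsequent transformations of binomial matrices are replaced by the cancellation in Lemma~\ref{cancellation}. H\"ongesberg \cite{Hoengesberg} has added a fourth statistic, which we do not consider, by extending the method of \cite{Trapezoids}. A six-vertex proof of the equinumeracy by Behrend and Fischer is announced in \cite{Trapezoids}; we have not seen it.

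Several ingredients are borrowed. The exchange rule below is the two-particle condition of the coordinate Bethe ansatz \cite{Lieb,TracyWidom}, and both of our rules have counterparts for difference operators in \cite{Operator,Triangles}. The identity in Lemma~\ref{sum} is due to Fischer \cite{Triangles}. We include a brief proof by residues, in the spirit of \cite{TracyWidom}. Determinants in the powers of $Y$ and $-1/(1+Y)$ are familiar from alternating sign matrices, see for instance \cite[Section~2]{FischerReibnegger}. The lattice paths are those of \cite{Trapezoids}.

\section{Two local rules and the generating function of trapezoids with given $1$-columns}
\label{rules}

All power series have coefficients in $\mathbb{Q}[P,Q,R]$. We write $\sym F$ and $\asym F$ for the sum and the signed sum of $F(Y_{\sigma(1)},\ldots,Y_{\sigma(n)})$ over all permutations $\sigma$, and we set $\Delta=\prod_{i<j}(Y_j-Y_i)$. For a power series $F$, the series $\asym F$ is divisible by $\Delta$, and we define
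$$
\partial F=\left.\frac{\asym F}{\Delta}\right|_{Y_1=\dots=Y_n=0}=\left.\left(\sym \frac{F}{\Delta}\right)\right|_{Y_1=\dots=Y_n=0}.
$$
This is also the coefficient of $Y_1^0Y_2^1\cdots Y_n^{n-1}$ in $\asym F$. The following properties are immediate from these descriptions.
\begin{enumerate}
\item[(a)] Permuting the variables of $F$ multiplies $\partial F$ by the sign of the permutation.
\item[(b)] If $G$ is symmetric, then $\partial(GF)=G(0,\ldots,0)\,\partial F$.
\item[(c)] If $F$ is divisible by some $Y_i^n$, then $\partial F=0$.
\item[(d)] For power series $f_0,\ldots,f_{n-1}$, we have $\partial \det (f_j(Y_i))=n!\det_{0 \le i,j \le n-1}([Y^i]f_j)$.
\end{enumerate}
Put $S(Y,Y')=1+Y'+YY'$. For power series $g_1,\ldots,g_n$ in one variable $Y$, define the multilinear \emph{bracket}
$$
\langle g_1,\ldots,g_n\rangle=\partial\Big[\prod_{i=1}^n g_i(Y_i)\prod_{1 \le i<j \le n}S(Y_i,Y_j)\Big].
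$$
The empty bracket is $1$. We use the abbreviations
$$
X=1+Y, \qquad U=1-X, \qquad V=1-X^{-1}, \qquad Z=X^{-1}-1,
$$
and we write $X_i$ and $Z_i$ for the values of $X$ and $Z$ at $Y=Y_i$.

\begin{lem}
The bracket satisfies the \emph{exchange rule}
$$
\langle \ldots,g,g,\ldots\rangle=\langle \ldots,Ug,Xg,\ldots\rangle
$$
and the \emph{removal rule}
$$
\langle Ug_1,\ldots,Ug_{m-1},\,g_m,\,Vg_{m+1},\ldots,Vg_n\rangle=g_m(0)\,\langle g_1,\ldots,g_{m-1},g_{m+1},\ldots,g_n\rangle.
$$
In particular, a non-empty bracket is zero if all its arguments vanish at $Y=0$.
\end{lem}

\begin{proof}
Let the two copies of $g$ be in positions $i$ and $i+1$. Subtracting the right-hand side of the exchange rule from the left-hand side inserts the factor $1-(1-X_i)X_{i+1}=S(Y_{i+1},Y_i)$. This makes the series under $\partial$ symmetric in $Y_i$ and $Y_{i+1}$, so the difference is $0$ by (a).

For the removal rule, use the expression of $\partial$ by $\sym$ and first set $Y_n=0$ in every term. As $U$ and $V$ vanish at $0$, only the terms with $Y_n$ in position $m$ survive. In such a term, a variable $Y$ in an earlier position comes with the factor $S(Y,0)/(0-Y)=1/U$, and a variable $Y$ in a later position comes with the factor $S(0,Y)/(Y-0)=1/V$. These cancel the factors $U$ and $V$, and the right-hand side remains.
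\end{proof}

It is convenient to allow more general shapes than trapezoids. A \emph{shape} has $n$ rows, and row $i$ consists of the cells in columns $\alpha_i,\ldots,\beta_i$, where
$$
\alpha_1 \le \dots \le \alpha_n \le \beta_n+1 \le \dots \le \beta_1+1.
$$
An \emph{array} is a filling of the shape that satisfies (1)--(3). Equivalently, all partial row sums (from the left) and all partial column sums (from the top) are $0$ or $1$, and every row has sum $1$. To each integer $c$ we attach the series
$$
\gamma_c=X^c\;U^{\#\{i\,:\,c<\alpha_i\}}\;V^{\#\{i\,:\,c>\beta_i\}}.
$$

\begin{prop}
\label{count}
For $c_1<\dots<c_n$, the number of arrays whose $1$-columns are exactly $c_1,\ldots,c_n$ is $\langle\gamma_{c_1},\ldots,\gamma_{c_n}\rangle$.
\end{prop}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $\gamma'_c$ be the series for the shape without its bottom row. Then
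$$
\gamma_c=U\gamma'_c \quad (c<\alpha_n), \qquad
\gamma_c=\gamma'_c=X^c \quad (\alpha_n \le c \le \beta_n), \qquad
\gamma_c=V\gamma'_c \quad (c>\beta_n).
$$
We fill the bottom row from left to right. Suppose that its entries to the left of column $c$ have been chosen and have sum $\varepsilon \in \{0,1\}$. For each column $b<c$, this determines the sum, $0$ or $1$, that the upper $n-1$ rows must have in that column. To this partial filling we assign the bracket with the following arguments, in this order:
\begin{itemize}
\item $U\gamma'_b$ for each $b<c$ in which the upper rows must have sum $1$,
\item $X^c$ if $\varepsilon=1$,
\item $\gamma_b$ for each $b \ge c$ among $c_1,\ldots,c_n$.
\end{itemize}
At the start, $c=\alpha_n$ and the bracket is $\langle\gamma_{c_1},\ldots,\gamma_{c_n}\rangle$.

Let $c \le \beta_n$, and let $s \in \{0,1\}$ be the prescribed sum of column $c$. The bracket has $\varepsilon+s$ consecutive arguments $X^c$. An entry $x$ is allowed in column $c$ precisely if $s-x$ and $\varepsilon+x$ both lie in $\{0,1\}$. Choosing it replaces these arguments by $s-x$ copies of $UX^c$, followed by $\varepsilon+x$ copies of $X^{c+1}$. There are three cases.
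\begin{itemize}
\item If $\varepsilon+s=0$, then $x=0$ and nothing changes.
\item If $\varepsilon+s=1$, there are two choices for $x$. They match the two terms of $X^c=UX^c+X^{c+1}$.
\item If $\varepsilon+s=2$, then $x=0$, and $X^c,X^c$ is replaced by $UX^c,X^{c+1}$. This is the exchange rule.
\end{itemize}
So the bracket of a partial filling is the sum of the brackets of its extensions by one entry. Hence $\langle\gamma_{c_1},\ldots,\gamma_{c_n}\rangle$ is the sum of the brackets of all complete fillings of the bottom row.

Consider a complete filling, so that $c=\beta_n+1$. If $\varepsilon=0$, all arguments vanish at $Y=0$ and the bracket is $0$. If $\varepsilon=1$, the removal rule deletes $X^c$ and leaves $\langle\gamma'_{b_1},\ldots,\gamma'_{b_{n-1}}\rangle$, where $b_1<\dots<b_{n-1}$ are the required $1$-columns of the upper rows. By induction, this is the number of ways to fill the upper rows.
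\end{proof}

For the $2 \times 2$ square, the proof reads $\langle 1,X\rangle=\langle U,UX\rangle+\langle U,X^2\rangle+\langle UX,X^2\rangle=0+1+1$. The three terms belong to the bottom rows $00$, $01$ and $10$.

We return to trapezoids and set
$$
A=1+(P-1)U=1+(1-P)Y, \qquad B=X^{l-1}\bigl(1+(Q-1)V\bigr)=X^{l-2}(1+QY).
$$

\begin{prop}
\label{weighted}
For $n,l \ge 1$, the generating function of $(n,l)$-alternating sign trapezoids is
\begin{equation}
\label{brackets}
\sum_{r=0}^n R^r \sum_{\substack{h_1>\dots>h_r \ge 0 \\ 0 \le h_{r+1}<\dots<h_n}}
\langle AZ^{h_1},\ldots,AZ^{h_r},BY^{h_{r+1}},\ldots,BY^{h_n}\rangle.
\end{equation}
\end{prop}

\begin{proof}
By (c), only terms with all $h_i \le n-1$ contribute. Number the columns so that the bottom row occupies $0,\ldots,l-1$. The $n$ leftmost and the $n$ rightmost columns are then $-h$ and $l-1+h$ for $0 \le h \le n-1$, and
$$
\gamma_{-h}=X^{-h}U^h=Z^h, \qquad \gamma_{l-1+h}=X^{l-1+h}V^h=X^{l-1}Y^h.
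$$

Let $l \ge 2$ and fix the $n$ $1$-columns. Writing $P=1+(P-1)$ and $Q=1+(Q-1)$ amounts to marking an arbitrary set of $10$-columns, with weight $P-1$ for a mark on the left and $Q-1$ for a mark on the right. Fix the marked columns as well. Their bottom entries are zeros at the ends of rows, and deleting these cells gives the arrays of a smaller shape with the same $1$-columns. The deletion multiplies $\gamma_c$ by $U$ for a marked column $c$ on the left, by $V$ for one on the right, and has no other effect. Now apply Proposition~\ref{count} and sum over the markings. By multilinearity, this turns $\gamma_{-h}$ into $AZ^h$ and $\gamma_{l-1+h}$ into $BY^h$, which proves \eqref{brackets}.

Let $l=1$ and fix the $1$-columns other than the central one, that is, the positive $h_i$. By the same marking argument, the upper $n-1$ rows are counted, with their weights in $P$ and $Q$, by a bracket $N$. Its arguments are $AZ^h/U$ on the left, $BY^h/V$ on the right and, if these rows have central sum $1$, an argument $1$ in between. There are three cases.
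\begin{itemize}
\item We have fixed $n$ columns. Then there is no trapezoid, and the bracket in \eqref{brackets} is $0$ since all its arguments vanish at $Y=0$.
\item We have fixed $n-1$ columns. Then the upper rows have central sum $0$, and the bottom entry is $1$ or $0$. Accordingly, \eqref{brackets} has two terms: one with the further argument $A$ and a further factor $R$, and one with the further argument $B$. Both brackets equal $N$ by the removal rule.
\item We have fixed $n-2$ columns. Then the upper rows have central sum $1$, so the central column is a $10$-column, of weight $(P+Q-1)R$. The term in \eqref{brackets} has the further arguments $A,B$ and a further factor $R$. Expand $A,B$ into the pairs $(1,1)$, $(U,1)$, $(1,V)$ and $(U,V)$, and exchange $(1,1)$ for $(U,X)$. By the removal rule, the four brackets are $N,N,N,0$. Their total is $N+(P-1)N+(Q-1)N=(P+Q-1)N$. \qedhere
\end{itemize}
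\end{proof}

\section{Summing over the positions of the $1$-columns}
\label{summing}

Each side of the trapezoid contributes a product of the form
$$
L(Y_1,\ldots,Y_k)=\prod_{i=1}^k \frac{1}{1-Y_i}\prod_{1 \le i<j \le k}\frac{1+Y_i+Y_j}{1-Y_iY_j}.
$$

\begin{lem}
\label{sum}
For $k \ge 0$, we have
$$
\sum_{0 \le h_1<\dots<h_k}\sym\Big[\prod_{i=1}^k Y_i^{h_i}\prod_{1 \le i<j \le k}\frac{S(Y_i,Y_j)}{Y_j-Y_i}\Big]=L(Y_1,\ldots,Y_k).
$$
\end{lem}

\begin{proof}
We use induction on $k$, starting from the trivial case $k=0$. Call the left-hand side $\Lambda$. The terms with $h_1>0$ add up to $Y_1\cdots Y_k\,\Lambda$. We sort the terms with $h_1=0$ by the variable in the first position and obtain
$$
(1-Y_1\cdots Y_k)\,\Lambda=\sum_{i=1}^k L(Y_1,\ldots,\widehat{Y_i},\ldots,Y_k)\prod_{j \ne i}\frac{Y_j\,S(Y_i,Y_j)}{Y_j-Y_i}.
$$
Put $w_i=Y_i+Y_i^2$. Then $Y_j\,S(Y_i,Y_j)(1-Y_iY_j)=w_j-w_iY_j^3$ and $(Y_j-Y_i)(1+Y_i+Y_j)=w_j-w_i$. After dividing by $L(Y_1,\ldots,Y_k)$, it therefore remains to show that
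$$
1-Y_1\cdots Y_k=\sum_{i=1}^k(1-Y_i)\prod_{j \ne i}\frac{w_j-w_iY_j^3}{w_j-w_i}.
$$
This says that the residues of
$$
\frac{1}{w(w+1)}\prod_{j=1}^k\frac{w_j-wY_j^3}{w_j-w}
$$
at $w=0,-1,w_1,\ldots,w_k$ add up to $0$. They do, because this rational function of $w$ has no other poles and has degree $-2$.
\end{proof}

Fix $r$, and put $I=\{1,\ldots,r\}$ and $J=\{r+1,\ldots,n\}$. We write $Y_I$, $Z_I$ and $Y_J$ for the corresponding lists of variables. The lemma applies directly to the sum over $h_{r+1},\ldots,h_n$ in \eqref{brackets}. It also applies to the sum over $h_1,\ldots,h_r$, with the variables $Z_r,\ldots,Z_1$, because
$$
\frac{S(Y_i,Y_j)}{Y_j-Y_i}=\frac{S(Z_j,Z_i)}{Z_i-Z_j}.
$$
By (a), antisymmetrizing separately in $Y_I$ and in $Y_J$ multiplies the value of $\partial$ by $r!\,(n-r)!$. Hence the inner sum in \eqref{brackets} equals
\begin{equation}
\label{inner}
\frac{1}{r!\,(n-r)!}\;\partial\Big[L(Z_I)\,L(Y_J)\prod_{i \in I}A(Y_i)\prod_{j \in J}B(Y_j)\cdot\Pi\Big],
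\end{equation}
where
$$
\Pi=\Delta(Y_I)\,\Delta(Y_J)\prod_{i \in I,\,j \in J}S(Y_i,Y_j).
$$

\section{Cancelling the two products and obtaining the determinant}
\label{cancel}

The two factors $L$ in \eqref{inner} can be removed together.

\begin{lem}
\label{cancellation}
For every power series $F$, we have $\partial\bigl[L(Z_I)L(Y_J)\,F\bigr]=\partial\bigl[\prod_{i \in I}X_i^{-n}\cdot F\bigr]$.
\end{lem}

\begin{proof}
Substituting $Z_i=-Y_i/X_i$ gives
$$
L(Z_I)=\prod_{i \in I}\frac{X_i}{1+2Y_i}\prod_{\substack{i,j \in I \\ i<j}}\frac{1-Y_iY_j}{1+Y_i+Y_j}.
$$
Comparing the factors for each index and for each pair of indices, we find
$$
L(Z_I)\,L(Y_J)=\frac{\prod\limits_{i=1}^nX_i\prod\limits_{1 \le i<j \le n}(1+Y_i+Y_j)(1-Y_iY_j)}
{\prod\limits_{i \in I}\prod\limits_{j=1}^n(X_i+Y_j)\;\prod\limits_{i \in J}\prod\limits_{j=1}^n(1-Y_iY_j)}.
$$
By (b), $\partial$ vanishes on the ideal generated by the symmetric series in $Y_1,\ldots,Y_n$ without constant term. Modulo this ideal, the numerator is $1$. Expanding in the elementary symmetric functions of $Y_1,\ldots,Y_n$ also shows that $\prod_{j=1}^n(X_i+Y_j) \equiv X_i^n$ and $\prod_{j=1}^n(1-Y_iY_j) \equiv 1$. All these series are invertible, so $L(Z_I)L(Y_J) \equiv \prod_{i \in I}X_i^{-n}$.
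\end{proof}

What is left is a Vandermonde determinant. Set $\xi_i=-1/X_i$ for $i \in I$ and $\xi_j=Y_j$ for $j \in J$. Then $\xi_j-\xi_i=(Y_j-Y_i)/(X_iX_j)$ for $i,j \in I$, and $\xi_j-\xi_i=S(Y_i,Y_j)/X_i$ for $i \in I$ and $j \in J$. Therefore
$$
\prod_{i \in I}X_i^{-(n-1)}\cdot\Pi=\Delta(\xi_1,\ldots,\xi_n)=\det_{1 \le i \le n,\;0 \le j \le n-1}\bigl(\xi_i^{\,j}\bigr).
$$
Put
$$
f_j=R\,\frac{A}{BX}\,(-X)^{-j}=R\,(-1)^j\,\frac{1+(1-P)Y}{(1+QY)(1+Y)^{j+l-1}}.
$$
For $K \subseteq \{1,\ldots,n\}$, let $D_K$ be the determinant whose $i$-th row is $(f_j(Y_i))_{0 \le j \le n-1}$ if $i \in K$ and $(Y_i^{\,j})_{0 \le j \le n-1}$ otherwise. We apply Lemma~\ref{cancellation} to \eqref{inner} and, as (b) permits, divide by $\prod_{i=1}^nB(Y_i)$ under $\partial$. This shows that the $r$-th summand of \eqref{brackets} is $\partial D_I/(r!\,(n-r)!)$.

If $|K|=r$, a suitable permutation, applied both to the variables and to the rows, turns $D_K$ into $D_I$. The two signs cancel, so $\partial D_K=\partial D_I$. By linearity in the rows and by (d), the sum \eqref{brackets} is thus
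$$
\frac{1}{n!}\sum_K\partial D_K=\frac{1}{n!}\,\partial\det\bigl(Y_i^{\,j}+f_j(Y_i)\bigr)
=\det_{0 \le i,j \le n-1}\bigl(\delta_{i,j}+(-1)^{i+j}R\,M_{i,j}\bigr).
$$
Multiplying row $i$ by $(-1)^i$ and column $j$ by $(-1)^j$ gives \eqref{det}.

\section{Reading the determinant in terms of lattice paths and column strict shifted plane partitions}
\label{paths}

We treat all $d \in \{0,\ldots,l-1\}$ at once. For $m,c \ge 1$, let
$$
\omega(m,c)=\begin{cases}
P+Q-1 & \text{if } c=m+d=1,\\
P & \text{if } c=m+d>1,\\
Q & \text{if } c=1<m+d,\\
1 & \text{otherwise.}
\end{cases}
$$
A row of a plane partition $C$ of class $l-1$ has the form $c_0 \ge c_1 \ge \dots \ge c_u$ with $c_0=u+l$. The weight $\w_d(C)$ is the product of $R\prod_{m=1}^u\omega(m,c_m)$ over all rows. Indeed, $c_0>d$, so first parts contribute neither $P$ nor $Q$, and by column strictness $c_1=1$ is possible only in the bottom row.

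Encode such a row by the lattice path from $(u,1)$ to $(0,u+l)$, with unit steps north and west, whose west steps start at the points $(m,c_m)$. A west step starting at $(m,c)$ has weight $\omega(m,c)$, and north steps have weight $1$. On the line $x=m$, the path covers the heights from $c_{m+1}$ to $c_m$, where $c_{u+1}=1$. So the path of a shorter row $c'_0,\ldots,c'_{u'}$ avoids it precisely if $c'_m<c_{m+1}$ for $0 \le m \le u'$, which is column strictness. The plane partitions in Theorem~\ref{main} therefore correspond to the families of vertex-disjoint paths from $(u,1)$ to $(0,u+l)$, where $u$ ranges over an arbitrary subset of $\{0,\ldots,n-1\}$.

\begin{lem}
The generating function of the paths from $(i,1)$ to $(0,j+l)$ is $M_{i,j}$.
\end{lem}

\begin{proof}
The paths correspond to the sequences $j+l \ge c_1 \ge \dots \ge c_i \ge 1$. Let $\nu(c)$ be the number of ones in such a sequence $c$. The sum of $Q^{\nu(c)}$ over all of them is
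$$
t_i=[y^i]\,\frac{1}{(1-Qy)(1-y)^{j+l-1}},
$$
and $M_{i,j}=t_i+(P-1)t_{i-1}$. The case $i=0$ is trivial, so let $i \ge 1$. At most one index $m$ satisfies $c_m=m+d$. If there is none, $c$ has weight $Q^{\nu(c)}$. If there is one, $c$ has weight $Q^{\nu(c)}+(P-1)Q^{\nu(c')}$, where $c'$ is $c$ with $c_m$ deleted. This holds both for $c_m>1$ and for $c_m=1$.

It remains to check that every sequence $j+l \ge c'_1 \ge \dots \ge c'_{i-1} \ge 1$ arises exactly once in this way. Set $c'_0=j+l$ and $c'_i=1$. We can insert $m+d$ in position $m$ if and only if $c'_{m-1}-(m-1)>d \ge c'_m-m$. Since $c'_m-m$ decreases strictly from $j+l>d$ to $1-i \le d$, exactly one $m \in \{1,\ldots,i\}$ has this property.
\end{proof}

The Lindstr\"om--Gessel--Viennot theorem \cite{Lindstrom,GesselViennot} concerns $r$ sources and $r$ sinks in an acyclic graph with weighted edges. If vertex-disjoint paths can only join the $a$-th source to the $a$-th sink for every $a$, then the generating function of such families is the determinant of the generating functions of single paths. Our sources lie on the line $y=1$ and our sinks on the line $x=0$, so the hypothesis holds by planarity. The generating function of the plane partitions is consequently
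$$
\sum_{r=0}^n R^r\sum_{0 \le u_1<\dots<u_r \le n-1}\;\det_{1 \le a,b \le r}\bigl(M_{u_a,u_b}\bigr).
$$
This is the expansion of \eqref{det} into principal minors, and Theorem~\ref{main} is proved.

\end{document}
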